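\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fit}[1]{\mathbf{F}(#1)}
\newcommand{\Op}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\Cent}[2]{\mathbf{C}_{#1}(#2)}

\title[Fitting height and coprime factorisations]{Fitting height and coprime
factorisations: a proof without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casolo, Jabara and Spiga bounded the Fitting height of a finite soluble group
$G=AB$, where $|A|$ and $|B|$ are coprime, by means of the Fitting heights of
the factors and the derived length of $B$. We give a short proof of their
theorem, in which Turull's towers are replaced by a chain of quotients of $G$.
The same chain yields their other bounds, one of them in a sharper form.
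\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every group below is finite and soluble. We write $h(X)$ for the
\textit{Fitting height} of a group $X$ and $d(X)$ for its \textit{derived
length}. By a \textit{coprime factorisation} we mean an expression $G=AB$ in
which $A$ and $B$ are proper subgroups of $G$ and $\gcd(|A|,|B|)=1$. Our purpose
is to give a short proof of the following theorem of Casolo, Jabara and
Spiga~\cite[Theorem~1.1]{CJS}.

\begin{theorem}\label{thm:main}
Let $G=AB$ be a coprime factorisation of a finite soluble group. For $B$ of odd
order,
\begin{equation}\label{eq:odd}
h(G)\leq h(A)+h(B)+2d(B)-1,
\end{equation}
and for $B$ nilpotent,
\begin{equation}\label{eq:nil}
h(G)\leq h(A)+2d(B).
\end{equation}
\end{theorem}

When both factors are nilpotent, \eqref{eq:nil} goes back to
Parmeggiani~\cite{Pa}. The only earlier proof of the full theorem that we know
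is the one in~\cite{CJS}. It takes from Turull~\cite{Tu} the description of
$h(G)$ as the greatest length of a \textit{tower} of prime-power subgroups. It
then studies how towers behave when terms are deleted and when a normal subgroup
is factored out, and runs two inductions to estimate the blocks of a tower. The
outcome is a bound involving the $\pi(B)$-length of $G$, to which the classical
theorems of Hall and Higman, Bryukhanova and Kazarin are applied.

We quote the same classical theorems (Theorem~\ref{thm:length}) and replace the
rest. For a suitable sequence of $h(G)$ primes $p_1,p_2,\ldots$, one can factor
out $\mathbf{O}_{p_1'}$, then $\mathbf{O}_{p_2'}$, and so on, without reaching
the trivial group. At each step one of three numbers drops: the Fitting height
of the image of $A$, the Fitting height of the image of $B$, or the least length
of a normal series separating $\pi(A)$ from $\pi(B)$. Counting the steps proves
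the theorem.

Several ingredients have been used before. Our count is modelled on the count of
blocks in~\cite[Lemmas~3.8 and~4.1]{CJS}. Reduction to a group whose Fitting
subgroup is a $p$-group, followed by Lemma~\ref{lem:hall}, occurs
in~\cite[Lemmas~4.4 and~5.1]{CJS}. Closest in method is the work of Busetto and
Jabara~\cite[Lemma~2.1 and Proposition~3.1]{BJ}, who pass to the quotients
$G/\Op{q'}{G}$ in order to bound $h(G)$ by the Fitting heights of three or more
Hall subgroups. What we add is the third decreasing number, which lets such a
descent handle two complementary Hall subgroups and makes towers unnecessary.

Let $\delta(X)$ be the largest derived length of a Sylow subgroup of $X$. A few
more lines give the following.

\begin{theorem}\label{thm:more}
Let $G=AB$ be a coprime factorisation of a finite soluble group, and let $B_p$
denote a Sylow $p$-subgroup of $B$. Then
\begin{enumerate}
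\item[(a)] $h(G)\leq h(A)+2\delta(B)h(B)$;
\item[(b)] $h(G)\leq \delta(A)h(A)+\delta(B)h(B)$;
\item[(c)] $h(G)\leq h(A)+2\sum_{p\in\pi(B)}d(B_p)$.
\end{enumerate}
\end{theorem}

Part~(a) lowers the bound of~\cite[Theorem~1.2]{CJS} by $h(B)-1$, while (b)
and~(c) are~\cite[Theorem~1.4 and Corollary~1.5]{CJS}. We do not settle the
conjecture, made in~\cite{CJS}, that \eqref{eq:odd} holds for every $B$.

Section~\ref{sec:notation} collects the background, and Section~\ref{sec:chain}
constructs the chain of quotients. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main} and Theorem~\ref{thm:more} in Section~\ref{sec:more}.

\section{Notation and background results}\label{sec:notation}

Let $X$ be a group and $\sigma$ a set of primes, with complement $\sigma'$. As
usual, $\pi(X)$ is the set of primes dividing $|X|$, $\Fit{X}$ is the Fitting
subgroup, and $\Op{\sigma}{X}$ is the largest normal $\sigma$-subgroup. The
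$\sigma$-\textit{length} $\ell_\sigma(X)$ counts the non-trivial $\sigma$-factors
of the upper series
\[
1\leq \Op{\sigma'}{X}\leq \Op{\sigma',\sigma}{X}\leq
\Op{\sigma',\sigma,\sigma'}{X}\leq\cdots,
\]
so this series has at most $2\ell_\sigma(X)+1$ non-trivial factors in all. We
write $p$ in place of $\{p\}$ in subscripts.

We use the following textbook facts (see~\cite{Rob}). A Hall $\sigma$-subgroup
contains every normal $\sigma$-subgroup and maps onto a Hall $\sigma$-subgroup of
each quotient. Neither $h$ nor $\ell_\sigma$ increases on passing to a quotient.
We have $\Cent{X}{\Fit{X}}\leq\Fit{X}$, and $h(X/\Fit{X})=h(X)-1$ if $X\neq1$.
Finally, for normal subgroups $N_k$ of $X$, the group $X/\bigcap_kN_k$ is a
subdirect product of the groups $X/N_k$, whence
\begin{equation}\label{eq:subdirect}
h\Bigl(X\Big/\bigcap_kN_k\Bigr)=\max_k h(X/N_k).
\end{equation}

The next observation is well known.

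\begin{lemma}\label{lem:hall}
Let $H$ be a Hall $\sigma$-subgroup of $X$ and let $p\in\sigma$. If
$\Op{p'}{X}=1$, then $\Op{p'}{H}=1$. In particular, $\Fit{H}$ is a $p$-group.
\end{lemma}
\begin{proof}
Here $\Fit{X}$ is a $p$-group, so it lies in $H$. Thus $\Fit{X}$ and
$\Op{p'}{H}$ are normal subgroups of $H$ of coprime orders, and they commute.
Hence $\Op{p'}{H}\leq\Cent{X}{\Fit{X}}\leq\Fit{X}$, which forces $\Op{p'}{H}=1$.
\end{proof}

Derived lengths enter only through the following published results.

\begin{theorem}\label{thm:length}
Let $H$ be a Hall $\sigma$-subgroup of a finite soluble group $X$. Then
$\ell_\sigma(X)\leq d(H)$ in each of these cases:
\begin{enumerate}
\item[(a)] $\sigma$ consists of one prime \textup{(Hall and
Higman~\cite[Theorem~A]{HH} for odd primes, Bryukhanova~\cite{Br} for the
prime~$2$)};
\item[(b)] $2\notin\sigma$ \textup{(Kazarin~\cite{Ka}; see
also~\cite[Theorem~1.7.20]{BEA})}.
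\end{enumerate}
\end{theorem}

\section{The tool: a chain of quotients}\label{sec:chain}

In this section $G\neq1$ and $h:=h(G)$.

\begin{lemma}\label{lem:chain}
There are primes $p_1,\ldots,p_h$, with $p_i\neq p_{i+1}$ for $1\leq i<h$, such
that the groups
\[
G_0:=G,\qquad G_i:=G_{i-1}/\Op{p_i'}{G_{i-1}}\quad(1\leq i\leq h)
\]
are all non-trivial.
\end{lemma}
\begin{proof}
Let $X$ be a group and $p$ a prime. The intersection of the subgroups
$\Op{q'}{X}$ over all primes $q$ is trivial. Their intersection over all
$q\neq p$ is a normal $p$-subgroup, and so lies in $\Fit{X}$.
By~\eqref{eq:subdirect},
\[
\max_q h(X/\Op{q'}{X})=h(X)\qquad\text{and}\qquad
\max_{q\neq p}h(X/\Op{q'}{X})\geq h(X)-1.
\]
The first relation, with $X=G$, provides $p_1$ with $h(G_1)=h$. The second, with
$X=G_i$ and $p=p_i$, provides $p_{i+1}\neq p_i$ with
$h(G_{i+1})\geq h(G_i)-1$. So $h(G_i)\geq h-i+1\geq1$ for $1\leq i\leq h$.
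\end{proof}

Fix such primes and quotients. By construction $\Op{p_i'}{G_i}=1$; in other
words,
\begin{equation}\label{eq:divides}
p_i\text{ divides the order of every non-trivial normal subgroup of }G_i.
\end{equation}

\begin{definition}
The \textit{steps} of the chain are the $h-1$ indices $i$ with $1\leq i<h$. The
step $i$ lies \textit{inside} a set of primes $\sigma$ if both $p_i$ and
$p_{i+1}$ belong to $\sigma$, and it \textit{crosses} $\sigma$ if exactly one of
them does.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\sigma$ be a set of primes and let $H$ be a Hall $\sigma$-subgroup of $G$.
\begin{enumerate}
\item[(a)] If $H\neq1$, then the subsequence of $p_1,\ldots,p_h$ formed by the
terms in $\sigma$ changes value at most $h(H)-1$ times. In particular, at most
$h(H)-1$ steps lie inside $\sigma$.
\item[(b)] At most $2\ell_\sigma(G)$ steps cross $\sigma$.
\end{enumerate}
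\end{lemma}
\begin{proof}
(a) Let $H_i$ be the image of $H$ in $G_i$, so that
$h(H)\geq h(H_1)\geq\cdots\geq h(H_h)$. If $p_i\in\sigma$, then $H_i\neq1$
by~\eqref{eq:divides}, and $\Op{p_i'}{H_i}=1$ by Lemma~\ref{lem:hall}. Suppose
that $i<j$ and that $p_i,p_j$ are distinct members of $\sigma$. As $\Fit{H_i}$
is a $p_i$-group, its image in $H_j$ lies in $\Op{p_j'}{H_j}=1$. Thus $H_j$ is a
quotient of $H_i/\Fit{H_i}$, and $1\leq h(H_j)<h(H_i)$. Such a drop can happen
at most $h(H)-1$ times along the subsequence.

(b) Let $\lambda_i$ be the least number of factors in a normal series of $G_i$
each of whose factors is a $\sigma$-group or a $\sigma'$-group. The image of
such a series in a quotient is a series of the same kind, so
\[
2\ell_\sigma(G)+1\geq\lambda_0\geq\lambda_1\geq\cdots\geq\lambda_h\geq1.
\]
It is therefore enough to show that $\lambda_{i+1}<\lambda_i$ when the step $i$
crosses $\sigma$. Let $N$ be the lowest non-trivial term of a shortest series
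for $G_i$. Then $N$ is a $\sigma$-group or a $\sigma'$-group, and $p_i$ divides
$|N|$ by~\eqref{eq:divides}. Hence $p_{i+1}$ does not divide $|N|$. So $N$ has
trivial image in $G_{i+1}$, and the series loses a factor.
\end{proof}

\section{Factorisations: proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on $G=AB$ is a coprime factorisation and $\pi:=\pi(B)$. Then $A$ is a
Hall $\pi'$-subgroup and $B$ is a Hall $\pi$-subgroup of $G$. Both are
non-trivial, because both are proper. We keep the chain of
Section~\ref{sec:chain}.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Each of the $h(G)-1$ steps lies inside $\pi'$, lies inside $\pi$, or crosses
$\pi$. So Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:steps}
h(G)-1\leq(h(A)-1)+(h(B)-1)+2\ell_\pi(G).
\end{equation}
If $|B|$ is odd, then $\ell_\pi(G)\leq d(B)$ by Theorem~\ref{thm:length}(b), and
\eqref{eq:odd} follows.

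If $B$ is nilpotent, then $h(B)=1$. By Lemma~\ref{lem:count}(a) there is a prime
$p\in\pi$ such that every $p_i$ belonging to $\pi$ equals $p$. As consecutive
primes are distinct, each step either lies inside $\pi'$ or crosses $\{p\}$.
Hence
\[
h(G)-1\leq(h(A)-1)+2\ell_p(G).
\]
Since $B$ contains a Sylow $p$-subgroup of $G$, Theorem~\ref{thm:length}(a)
gives $\ell_p(G)\leq d(B)$, and \eqref{eq:nil} follows.
\end{proof}

We add two comments on the role of Theorem~\ref{thm:length}.

\begin{remark}
If $2\in\pi$, a step that crosses $\pi$ crosses $\{2\}$ or $\pi\setminus\{2\}$.
By Lemma~\ref{lem:count}(b) and Theorem~\ref{thm:length} there are at most
$4d(B)$ such steps. Thus $h(G)\leq h(A)+h(B)+4d(B)-1$ for every $B$. This is the
form in which the theorem of Casolo, Jabara and Spiga is quoted in~\cite{BJ}.
\end{remark}

\begin{remark}
Some input of Hall--Higman type cannot be avoided, because \eqref{eq:nil}
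implies Theorem~\ref{thm:length}(a) for $\{p,q\}$-groups. Indeed, let $X\neq1$
be such a group, with Sylow $p$-subgroup $P$; we may assume that $\Op{q}{X}=1$.
The Fitting series of the regular wreath product $W=C_q\wr X$ is its upper
$p'p$-series, so $h(W)\geq2\ell_p(X)$. Applying \eqref{eq:nil} to $W$ with $B=P$
gives $2\ell_p(X)\leq1+2d(P)$, that is, $\ell_p(X)\leq d(P)$.
\end{remark}

\section{Factorisations: proof of Theorem~\ref{thm:more}}\label{sec:more}

Let $n_\sigma$ be the number of indices $i$ with $p_i\in\sigma$.

\begin{lemma}\label{lem:occur}
For every prime $p$ we have $n_p\leq\ell_p(G)$. If $H\neq1$ is a Hall
$\sigma$-subgroup of $G$, then $n_\sigma\leq\delta(H)h(H)$.
\end{lemma}
\begin{proof}
Suppose that $p_i=p$. Since $G_i\neq1$ and $\Op{p'}{G_i}=1$, we have
$\ell_p(G_i/\Op{p}{G_i})=\ell_p(G_i)-1$. If $i<h$, then $G_{i+1}$ is a quotient
of $G_i/\Op{p}{G_i}$, because $p_{i+1}\neq p$. So the numbers $\ell_p(G_i)$ with
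$p_i=p$ are distinct positive integers not exceeding $\ell_p(G)$, and
$n_p\leq\ell_p(G)$.

By Lemma~\ref{lem:count}(a), at most $h(H)$ different primes of $\sigma$ occur
in the chain. By the first part and Theorem~\ref{thm:length}(a), each of them
occurs at most $\delta(H)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:more}$]
At most $h(A)-1$ steps lie inside $\pi'$. Each of the others has
$p_i\in\pi$ or $p_{i+1}\in\pi$, so there are at most $2n_\pi$ of them. Hence
$h(G)\leq h(A)+2n_\pi$. By Lemma~\ref{lem:occur} and
Theorem~\ref{thm:length}(a), $n_\pi$ is at most $\delta(B)h(B)$ and at most
$\sum_{p\in\pi}d(B_p)$, which proves (a) and~(c). For (b), apply
Lemma~\ref{lem:occur} to both summands in $h(G)=n_{\pi'}+n_\pi$.
\end{proof}

\end{document}
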